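# A short proof of the sharp Carleman inequalities for polyharmonic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeong, Kwon and Lee determined all exponents for which $(-\Delta)^k$ satisfies an $L^p$–$L^q$ Carleman inequality with linear weights. We give a short proof of their theorem, including the endpoints and the necessity of the conditions. Sufficiency follows from a pointwise bound for one explicit kernel and a Young inequality for radial functions. Necessity follows by cutting off an exact solution.

## 1. Introduction

Let $d,k$ be positive integers. We consider the inequality
$$
\|e^{v\cdot x}u\|_{L^q(\mathbb R^d)}\le C\,\|e^{v\cdot x}(-\Delta)^k u\|_{L^p(\mathbb R^d)},\qquad u\in C_c^\infty(\mathbb R^d),\quad v\in\mathbb R^d, \tag{1}
$$
with $C$ independent of $u$ and $v$.

**Theorem** (Jeong–Kwon–Lee [JKL2, Theorem 1.1]). *Let $1<p,q<\infty$. Then (1) holds if and only if*
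$$
\frac1p-\frac1q=\frac{2k}d\qquad\text{and}\qquad \frac{(d+2k)(d-2)}{2d(d-1)}\le\frac1p\le\frac{d+2k}{2(d-1)}. \tag{2}
$$

The first condition forces $d>2k$. The theorem is the input for the unique continuation result for $|\Delta^ku|\le|Vu|$, $V\in L^{d/2k}_{\rm loc}$, in [JKL2, Section 4].

### Previous results

For $k=1$, Kenig, Ruiz and Sogge [KRS] proved (1) when $\frac1p-\frac1q=\frac2d$ and $\frac{d+1}{2d}<\frac1p<\frac{d+3}{2d}$. The sharp range for $k=1$ was found in [JKL1]. For $k<d/2$ and $p=q'=\frac{2d}{d+2k}$, Krupchyk and Uhlmann [KU], following Wolff, deduced (1) from the inequalities of Jerison and Kenig [JK].

The only proof of the full theorem that I know is the one in [JKL2]. For sufficiency it makes two nested dyadic decompositions of the multiplier. It estimates the pieces by real interpolation between the endpoint Stein–Tomas theorem and endpoint restricted weak type bounds for Bochner–Riesz operators of index $-1,\dots,-k$. It then sums them using Littlewood–Paley theory. For necessity it bounds the norms of dyadic pieces from below, which takes a full section of Bessel asymptotics and oscillatory integral estimates.

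### What is new

The contribution of this note is the proof, which differs from that of [JKL2] in two ways.

1. **Sufficiency uses only the size and symmetry of a kernel.** Write $x=(y,t)\in\mathbb R^{d-1}\times\mathbb R$. At frequencies near the characteristic set, we invert the conjugated operator, up to an elliptic factor, by a kernel that is radial in $y$ and bounded by a constant times
$$\frac{(1+|y|)^{k-d/2}}{1+|y|+|t|}.$$
These two properties give the sharp range, with its endpoints, for all $k$ at once.

2. **Necessity does not use the inverse operator's kernel or any lower bound for an oscillatory integral.** We apply the differential operator to a truncated solution and use the Leibniz rule.

The Bochner–Riesz estimates, Lorentz spaces, square functions and both dyadic decompositions are no longer needed. No result of [JKL1] or [JKL2] is used.

Several ingredients have a history. Factoring the conjugated Laplacian, solving an ordinary differential equation in $t$, and finishing with fractional integration in $t$ goes back to Jerison [J]; see [DKS] for linear weights. Lowering the order of the pole by integration by parts appears in [KU] and [JKL2]. The $L^2$ case of Lemma 2 is a well-known argument of Fefferman [F]; see also [GS, Section 8].

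### Tools

We write $\langle y\rangle=1+|y|$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. We use only the following textbook facts.

* **Riesz–Thorin, linear and bilinear** [Z, Chapter XII]. For a linear or bilinear operator between Lebesgue spaces, the set of tuples of reciprocal exponents for which it is bounded is convex.
* **Mikhlin** [S]. If $|\partial^\alpha m(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$, then $m(D)$ is bounded on $L^p$ for $1<p<\infty$.
* **Hardy–Littlewood–Sobolev (HLS)** [S]. If $1<p<q<\infty$ and $\frac1p-\frac1q=\gamma$, then convolution with $|x|^{N(\gamma-1)}$ maps $L^p(\mathbb R^N)$ to $L^q(\mathbb R^N)$.
* **Decay** [S]. The Fourier transform of the indicator of the unit ball of $\mathbb R^n$ is $O(\langle y\rangle^{-(n+1)/2})$.
* **Tomas** [T]. For $n\ge2$ and $r>\frac{2(n+1)}{n-1}$,
$$
\Big\|\int_{S^{n-1}}e^{iy\cdot\omega}a(\omega)\,d\omega\Big\|_{L^r(\mathbb R^n)}\lesssim\|a\|_{L^2(S^{n-1})}. \tag{3}
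$$

Stein's endpoint case of (3) is not needed.

## 2. Reductions

Taking $v=0$ and dilating $u$ shows that (1) requires $\frac1p-\frac1q=\frac{2k}d$. We assume this from now on and put
$$
n=d-1\ge2,\qquad \gamma=\frac{2k}d\in(0,1),\qquad \kappa=\frac d2-k-1 .
$$
Then $\frac1q+\frac1{p'}=1-\gamma$, and the two inequalities in (2) are, respectively,
$$
\frac nq\ge\kappa\qquad\text{and}\qquad \frac n{p'}\ge\kappa. \tag{4}
$$

By rotation and dilation, all cases $v\neq0$ of (1) are equivalent, with the same constant. The case $v=0$ follows by letting $v\to0$. So we take $v=e_d$, and write $x=(y,t)$ and $\xi=(\eta,\tau)$ in $\mathbb R^n\times\mathbb R$. Set
$$P=e^t(-\Delta)e^{-t}=-\Delta+2\partial_t-1.$$
Since $C_c^\infty$ is dense in the Schwartz class $\mathcal S$, the substitution $w=e^tu$ shows that (1) is equivalent to
$$
\|w\|_q\lesssim\|P^kw\|_p,\qquad w\in\mathcal S(\mathbb R^d). \tag{5}
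$$
The symbol of $P$ is
$$
P(\xi)=|\xi|^2+2i\tau-1=(|\eta|-1+i\tau)(|\eta|+1-i\tau). \tag{6}
$$
It vanishes exactly on $Z=\{|\eta|=1,\ \tau=0\}$.

**Lemma 1.** *It suffices to check (5) when $\hat w$ vanishes on some slab $\{|\tau|<\varepsilon\}$, with a constant independent of $\varepsilon$. The set of points $(\frac1p,\frac1q)$ for which (5) holds is convex and invariant under $(\frac1p,\frac1q)\mapsto(\frac1{q'},\frac1{p'})$.*

*Proof.* Take $\phi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. Let $\Pi_\varepsilon$ and $G_\varepsilon$ be the operators with multipliers $1-\phi(\tau/\varepsilon)$ and $(1-\phi(\tau/\varepsilon))P(\xi)^{-k}$. Both preserve $\mathcal S$, since $|P(\xi)|\ge2|\tau|$, and
$$P^kG_\varepsilon=G_\varepsilon P^k=\Pi_\varepsilon.$$
The $\Pi_\varepsilon$ commute with $P$ and are uniformly bounded on $L^p$. Also $\Pi_\varepsilon w\to w$ pointwise as $\varepsilon\to0$, for $w\in\mathcal S$. Fatou's lemma gives the first claim.

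The same facts show that (5) is equivalent to $\sup_\varepsilon\|G_\varepsilon\|_{p\to q}<\infty$. The second claim now follows from Riesz–Thorin and the identity $\|G_\varepsilon\|_{p\to q}=\|G_\varepsilon\|_{q'\to p'}$, which holds for every Fourier multiplier. ∎

Both halves of the proof use the radial functions
$$
B_\rho(y)=(2\pi)^{-n}\int_{|\eta|<\rho}e^{iy\cdot\eta}\,d\eta,\qquad 
\partial_\rho B_\rho(y)=(2\pi)^{-n}\int_{|\eta|=\rho}e^{iy\cdot\eta}\,dS(\eta).
$$
They satisfy
$$
|\partial_y^\alpha\partial_\rho^jB_\rho(y)|\le C_{\alpha,j}\langle y\rangle^{j-d/2},\qquad \tfrac12\le\rho\le\tfrac32. \tag{7}
$$
Indeed, $B_1=O(\langle y\rangle^{-d/2})$. All derivatives of $B_1$ obey the same bound, because $B_1=B_1*\psi$ for any $\psi\in\mathcal S$ with $\hat\psi=1$ on the unit ball. Since $B_\rho(y)=\rho^nB_1(\rho y)$, each derivative in $\rho$ costs at most one factor $\langle y\rangle$.

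## 3. Necessity

Assume (5), and let $h(y)=\partial_\rho B_\rho(y)|_{\rho=1}$. Then $h(0)>0$ and $-\Delta_yh=h$. Regarded as functions on $\mathbb R^d$, $h$ and all its derivatives therefore solve $PH=0$. By (7) they are all $O(\langle y\rangle^{1-d/2})$.

Write $\varphi_R(x)=\varphi(x/R)$, with $R$ large. If $PH=0$ and $\varphi$ is smooth, then
$$
P(\varphi_RH)=\frac2R\big[(\partial_t\varphi)_R\,H-(\nabla\varphi)_R\cdot\nabla H\big]-\frac1{R^2}(\Delta\varphi)_R\,H .
$$
Each term on the right is again a dilated function times a solution, with a coefficient $O(1/R)$, so the identity can be iterated. Fix $\varphi\in C_c^\infty(\{|x|<1\})$ equal to $1$ for $|x|\le\frac12$. After $k$ steps we get
$$
|P^k(\varphi_Rh)|\lesssim R^{-k}\langle y\rangle^{1-d/2}\,\mathbf 1_{\{|x|\le R\}}.
$$
Integrating gives
$$
\|P^k(\varphi_Rh)\|_p\lesssim R^{\frac1p-k}\big(R^{\frac np+1-\frac d2}+\log R\big),
$$
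where the logarithm covers the case $\frac np+1-\frac d2\le0$.

On the other hand, $|\varphi_Rh|\gtrsim1$ on a tube $\{|y|\le c,\ |t|\le R/4\}$, so $\|\varphi_Rh\|_q\gtrsim R^{1/q}$. Since $\gamma+\frac np=\frac nq+2k$, inequality (5) yields
$$
1\lesssim R^{\frac nq-\kappa}+R^{\gamma-k}\log R .
$$
The last term tends to $0$ as $R\to\infty$, because $\gamma<1\le k$. Hence $n/q\ge\kappa$. By Lemma 1 the same argument applies to the pair $(q',p')$, and gives $n/p'\ge\kappa$. This proves (4). ∎

## 4. Two lemmas

Let $I=(\frac12,\frac32)$. In this section and the next, $*$ denotes convolution on $\mathbb R^n$.

Hölder's inequality gives $L^{p'}*L^p\subset L^\infty$. For radial kernels at unit frequency one can do better.

**Lemma 2.** *Let $1<p\le2$ and $\frac{n+1}{n-1}p'<q<\infty$. Let $F\in L^{p'}(\mathbb R^n)$ be radial, and let $g\in\mathcal S(\mathbb R^n)$ have Fourier support in $\{|\eta|\in I\}$. Then*
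$$\|F*g\|_q\lesssim\|F\|_{p'}\|g\|_p.$$

*Proof.* Fix $\beta\in C_c^\infty(0,\infty)$ equal to $1$ on $I$. It suffices to bound the bilinear operator $T(F,g)=F*\beta(|D|)g$ for radial $F$ and arbitrary $g$. Clearly
$$\|T(F,g)\|_\infty\lesssim\|F\|_\infty\|g\|_1.$$
For $F,g\in L^2$, write $\hat F(\eta)=m(|\eta|)$. In polar coordinates,
$$
T(F,g)(y)=(2\pi)^{-n}\int_0^\infty m(\rho)\beta(\rho)\int_{S^{n-1}}e^{i\rho y\cdot\omega}\hat g(\rho\omega)\,d\omega\;\rho^{n-1}d\rho .
$$
Put $r=2q/p'$, so that $r>\frac{2(n+1)}{n-1}$. We apply Minkowski's inequality and (3), noting that $\rho\sim1$ on the support of $\beta$, and then Cauchy–Schwarz and Plancherel:
$$
\|T(F,g)\|_r\lesssim\int_0^\infty|m(\rho)|\,\|\hat g(\rho\,\cdot)\|_{L^2(S^{n-1})}\,\rho^{n-1}d\rho\lesssim\|F\|_2\|g\|_2 .
$$
The radial functions in $L^a(\mathbb R^n)$ form the Lebesgue space $L^a((0,\infty),s^{n-1}ds)$, so bilinear Riesz–Thorin applies. Giving the $L^2$ estimate the weight $2/p'$ yields $T:L^{p'}_{\rm rad}\times L^p\to L^q$. ∎

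Next we invert the $k$-th power of the first factor in (6). For a function $g$ on $\mathbb R^d$ write $g_s=g(\cdot,s)$.

**Lemma 3.** *There are radial functions $K_t$ on $\mathbb R^n$, $t\ne0$, with*
$$
|K_t(y)|\lesssim\frac{\langle y\rangle^{k-d/2}}{\langle y\rangle+|t|} \tag{8}
$$
*and the following property. If $\hat g\in C_c^\infty(\{|\eta|\in I,\ \tau\neq0\})$ and $\widehat W=(|\eta|-1+i\tau)^{-k}\hat g$, then*
$$
W_t=\int_{\mathbb R}K_{t-s}*g_s\,ds. \tag{9}
$$

*Proof.* Fix $y$ and set $a(\rho,s)=(\partial_\rho B_\rho*g_s)(y)$. Its Fourier transform in $s$ is
$$
\tilde a(\rho,\tau)=(2\pi)^{-n}\int_{|\eta|=\rho}e^{iy\cdot\eta}\hat g(\eta,\tau)\,dS(\eta),
$$
which belongs to $C_c^\infty(I\times(\mathbb R\setminus\{0\}))$. Fourier inversion and $k-1$ integrations by parts in $\rho$ give
$$
W(y,t)=\frac1{2\pi}\iint\frac{e^{it\tau}\,\tilde a(\rho,\tau)}{(\rho-1+i\tau)^k}\,d\rho\,d\tau
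=\frac1{2\pi(k-1)!}\iint\frac{e^{it\tau}\,\partial_\rho^{k-1}\tilde a(\rho,\tau)}{\rho-1+i\tau}\,d\rho\,d\tau .
$$
For $\rho\ne1$, the function $(\rho-1+i\tau)^{-1}$ is the Fourier transform of
$$E_\rho(t)=\operatorname{sgn}(t)\,e^{-(\rho-1)t}\,\mathbf 1_{\{(\rho-1)t>0\}}.$$
Therefore
$$
W(y,t)=\frac1{(k-1)!}\int_I\int_{\mathbb R}E_\rho(t-s)\,(\partial_\rho^kB_\rho*g_s)(y)\,ds\,d\rho .
$$
Fubini's theorem applies, since $E_\rho$ and $\partial_\rho^kB_\rho$ are uniformly bounded and $g\in L^1(\mathbb R^d)$. We obtain (9) with
$$
K_t(y)=\frac1{(k-1)!}\int_1^{b}e^{-(\rho-1)t}\,\partial_\rho^kB_\rho(y)\,d\rho,\qquad b=1+\tfrac12\operatorname{sgn}t,
$$
where the integral is oriented.

Between $1$ and $b$ the exponential equals $e^{-|\rho-1||t|}$. It is at most $1$, and its integral over that interval is at most $1/|t|$. So (7) gives
$$|K_t(y)|\lesssim\langle y\rangle^{k-d/2}/|t|.$$
One integration by parts gives
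$$
(k-1)!\,K_t=\Big[e^{-(\rho-1)t}\partial_\rho^{k-1}B_\rho\Big]_{\rho=1}^{\rho=b}+t\int_1^be^{-(\rho-1)t}\,\partial_\rho^{k-1}B_\rho\,d\rho,
$$
so (7) also gives $|K_t(y)|\lesssim\langle y\rangle^{k-1-d/2}$. The two bounds together are (8). ∎

## 5. Sufficiency

Assume (4). We prove (5).

**Step 1: the exponents.** Note that
$$\kappa+\gamma=\tfrac12(n-1)(1-\gamma)>0.$$
Choose $q_0<\infty$ with
$$\kappa\le \frac n{q_0}<\kappa+\gamma\qquad\text{and}\qquad\frac1{q_0}\le\min\Big(\frac1q,\frac1{p'}\Big).$$
If $\kappa>0$, then $q_0=n/\kappa$ works, by (4). Otherwise any large $q_0$ works.

Put $\frac1{p_0}=\frac1{q_0}+\gamma\le\frac1p<1$. Then $\frac1{q_0}\le\frac1q\le\frac1{p_0'}$, so $(\frac1p,\frac1q)$ lies on the segment from $(\frac1{p_0},\frac1{q_0})$ to $(\frac1{q_0'},\frac1{p_0'})$. By Lemma 1 it suffices to treat $(p_0,q_0)$. We may thus assume
$$\kappa\le \frac nq<\kappa+\gamma.$$
Since $\frac1q+\frac1{p'}=1-\gamma$, these two inequalities are, respectively,
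$$
k-\frac d2\le\gamma-\frac n{p'}\qquad\text{and}\qquad q>\frac{n+1}{n-1}\,p' . \tag{10}
$$
Moreover $p\le2$. If $\gamma\ge\frac12$, this follows from $\frac1p>\gamma$. If $\gamma<\frac12$, then (10) gives $\frac n{p'}<\frac d2-1+\frac12=\frac n2$. Hence Lemma 2 applies to $(p,q)$.

**Step 2: the elliptic part.** Let $w\in\mathcal S$ and $f=P^kw$. By Lemma 1 we may assume that $\hat w$ vanishes on a slab around $\{\tau=0\}$. Fix $\chi\in C_c^\infty(\mathbb R^d)$ supported in $\{|\eta|\in I\}$ and equal to $1$ near $Z$. Put $W=\chi(D)w$. Then
$$
w-W=(-\Delta)^{-k}M(D)f,\qquad M(\xi)=\frac{|\xi|^{2k}(1-\chi(\xi))}{P(\xi)^k}.
$$
The function $M$ is a smooth symbol of order $0$. Mikhlin's theorem and HLS on $\mathbb R^d$ give $\|w-W\|_q\lesssim\|f\|_p$.

**Step 3: the main part.** By (6),
$$
\widehat W=\frac{\hat g}{(|\eta|-1+i\tau)^k},\qquad\text{where}\quad \hat g=\frac{\chi(\xi)}{(|\eta|+1-i\tau)^k}\,\hat f .
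$$
The multiplier defining $g$ is a fixed function in $C_c^\infty(\mathbb R^d)$, so $\|g\|_p\lesssim\|f\|_p$. Also, $g$ satisfies the hypothesis of Lemma 3.

By (8) and the first inequality in (10),
$$
\|K_t\|_{L^{p'}(\mathbb R^n)}^{p'}\lesssim\int_{\mathbb R^n}\frac{\langle y\rangle^{\gamma p'-n}}{(\langle y\rangle+|t|)^{p'}}\,dy
\lesssim\int_0^\infty\Big(\frac{r^\gamma}{r+|t|}\Big)^{p'}\frac{dr}r=C\,|t|^{(\gamma-1)p'}.
$$
The last integral converges because $0<\gamma<1$. Now (9), Minkowski's inequality and Lemma 2 give
$$
\|W_t\|_{L^q(\mathbb R^n)}\lesssim\int_{\mathbb R}|t-s|^{\gamma-1}\,\|g_s\|_{L^p(\mathbb R^n)}\,ds .
$$
Since $\frac1p-\frac1q=\gamma$, HLS on $\mathbb R$ yields $\|W\|_q\lesssim\|g\|_p\lesssim\|f\|_p$. Together with Step 2 this proves (5), and completes the proof of the theorem. ∎
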